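\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Y}{\mathcal Y}
\newcommand{\MM}{\mathfrak M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The negative spectrum of perturbed quasi-Carleman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, the sigma-function, negative eigenvalues, two-term asymptotics, spectral multiplicity}

\begin{abstract}
D.~R.~Yafaev proved that adding a positive quasi-Carleman operator $H_0$ to a quasi-Carleman operator $V$ with a singular sigma-function does not change the number of negative eigenvalues. We extend this theorem to all positive Hankel operators $H_0$, using a formula valid for every bounded self-adjoint Hankel operator $V$. When the number is infinite, we find the asymptotics of the eigenvalues, which in general does depend on $H_0$. For a class of sign-changing sigma-functions, the number of eigenvalues below $-e^{-L}$ is $\mathsf aL+\mathsf b\ln^2L+O(\ln L\ln\ln L)$ with explicit $\mathsf a$ and $\mathsf b$. We also prove Yafaev's conjecture that the Hankel operator with kernel $t^{-q}$, $q\ne1$, has simple spectrum.
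\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A Hankel operator with kernel $h$ acts in $L^2(\R_+)$, $\R_+=(0,\infty)$, by the rule
\[
(Hf)(t)=\int_0^\infty h(t+t')f(t')\,dt' .
\]
Its sigma-function is the distribution $\sigma$ such that $h(t)=\int e^{-t\lambda}\sigma(\lambda)d\lambda$; see \cite{Y2} and Section~2. We study sums $H=H_0+V$, where $V$ is a bounded self-adjoint Hankel operator and $H_0$ is a positive, possibly unbounded, Hankel operator with kernel
\begin{equation}\label{M}
h_0(t)=\int_{\R_+}e^{-t\lambda}dM(\lambda).
\end{equation}
Here $M$ is any nonnegative measure on $\R_+$ for which the integral converges for all $t>0$. We write $N_-(\ep;H)$ for the total multiplicity of the spectrum in $(-\infty,-\ep)$, and put $N_-(H)=N_-(0;H)$.

The basic examples are the quasi-Carleman kernels
\begin{align}
h_0(t)&=(t+r)^{-q}e^{-\alpha t}, && r\ge0;\ \ \alpha=0,\ q>0\ \text{ or }\ \alpha>0,\ q\ge1,\label{h0}\\
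v(t)&=v_0(t+\rho)^ke^{-\beta t}, && v_0\in\R\setminus\{0\},\ \ \beta>0,\ \ \rho\ge0,\ \ k\ge0.\label{v}
\end{align}
For $k\notin\mathbb Z$ their sigma-functions are
\begin{equation}\label{sig}
\sigma_0(\lambda)=\frac{(\lambda-\alpha)_+^{q-1}e^{-r(\lambda-\alpha)}}{\Gamma(q)},\qquad
\sigma_v(\lambda)=v_0\frac{(\lambda-\beta)_+^{-k-1}e^{-\rho(\lambda-\beta)}}{\Gamma(-k)},
\end{equation}
the second one being regularized at $\lambda=\beta$ in the usual way. Yafaev \cite[Theorem 1.3]{Y1} proved for these kernels that
\begin{equation}\label{Yaf}
N_-(H_0+V)=N_-(V).
\end{equation}
His proof also covers finite rank operators $V$, and measures $M$ with a locally bounded density obeying power bounds at $0$ and $\infty$. Pushnitski and Treil \cite{PT1} later described the form of $H_0$ for arbitrary $M$, but we know of no later work on \eqref{Yaf}.

Two questions remain. For which $H_0$ and $V$ is \eqref{Yaf} true? And when it reads $\infty=\infty$, as it does for $k\notin\mathbb Z$ and $v_0\Gamma(-k)<0$, are the two negative spectra of the same size?

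\medskip
{\bf 1.2.}
Let $\MM$ be the class of complex Radon measures $\omega$ on $\R$ such that $\int e^{-t\lambda}d|\omega|<\infty$ for all $t>0$. For a real measure, $\omega_-$ is its negative part. We put $P^*(\lambda)=\overline{P(\bar\lambda)}$. If $P$ is a polynomial, then $P\sigma_v$ is the sigma-function of the kernel $P(-d/dt)v$.

\begin{theorem}\label{T1}
Let $V$ be a bounded self-adjoint Hankel operator, and let $P\neq0$ be a polynomial of the lowest degree such that $\omega:=P^*P\sigma_v\in\MM$. Then, for every measure $M$ in \eqref{M},
\begin{equation}\label{count}
N_-(H_0+V)=\deg P+\#\supp\big(\omega+|P|^2M\big)_- .
\end{equation}
If there is no such polynomial, then $N_-(H_0+V)=\infty$ for every $M$.
\end{theorem}

\begin{corollary}\label{C1}
$1^0$ If $V$ has kernel \eqref{v} with $k>0$, then \eqref{Yaf} holds for every $M$.

$2^0$ If $M$ has no atoms, then \eqref{Yaf} holds for every $V$ with $N_-(V)<\infty$.

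$3^0$ Let $V$ have finite rank, so that $v(t)=\sum_\beta v_\beta(t)e^{-\beta t}$ with polynomials $v_\beta$. Then $N_-(V)-N_-(H_0+V)$ is the number of real $\beta$ for which $v_\beta$ is a constant and $-M(\{\beta\})\le v_\beta<0$.
\end{corollary}

The proof replaces the trial functions of \cite{Y1} by definitizing polynomials. This is a classical tool of Pontryagin and Krein; see \cite{K,BCM}.

\medskip
{\bf 1.3.}
Our main result concerns the second question. Let $\mathsf L$ be the Laplace transform, which identifies $L^2(\R_+)$ with the Hardy space $\HH$ of the right half-plane. We denote by $h[w]$ the quadratic form of $H$ on $f=\mathsf L^{-1}w$, with $h[w]=+\infty$ outside the form domain.

\begin{assumption}\label{A}
There are a finite Blaschke product $B$, a number $\gamma\ge0$ and a real function $\sigma$ on $\R_+$, vanishing on $(0,\gamma)$, such that $|B|^2\sigma\in L^\infty_{\rm loc}(\R_+)$ and
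\begin{equation}\label{Bform}
h[Bw]=\int_0^\infty|Bw|^2\sigma\,d\lambda,\qquad w\in\HH .
\end{equation}
Moreover:

$1^0$ The function $\sigma$ is continuous and nonzero on $(\gamma,\infty)\setminus F$, where $F\subset\R_+$ is a finite set, $F\subset[\gamma,\infty)$, and $\gamma\in F$ if $\gamma>0$. On each side of a point $\lambda_j\in F$ (on the right side only if $\lambda_j=\gamma$) we have $|\sigma(\lambda)|\asymp|\lambda-\lambda_j|^p$, where $p\in\R$ depends on the point and the side.

$2^0$ For $\lambda>\gamma$ outside a compact subset of $\R_+$, we have $\sigma(\lambda)>0$ and $|\ln\sigma(\lambda)|\le C(\lambda+\lambda^{-1})$.
\end{assumption}

The factor $B$ allows nonintegrable singularities as in \eqref{sig}, and also finite rank terms. If $\sigma$ changes sign at $\lambda_j>\gamma$, let $p_j^+$ be the exponent on the side where $\sigma>0$, and $p_j^-$ the exponent on the other side. Summing over these points, we put
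\begin{equation}\label{ab}
\mathsf a=\frac1{\pi^2}\int_{\{\sigma<0\}}\frac{d\lambda}{\sqrt{\lambda^2-\gamma^2}},\qquad
\mathsf b=\frac1{4\pi^2}\sum_j\,(p_j^+-p_j^-).
\end{equation}
Throughout the paper $L=\ln(1/\ep)$.

\begin{theorem}\label{T2}
Under Assumption~\ref{A}, as $\ep\to+0$,
\begin{equation}\label{main}
N_-(\ep;H)=\mathsf a\,L+\mathsf b\ln^2L+O(\ln L\,\ln\ln L).
\end{equation}
\end{theorem}

The next theorem covers all cases of \cite[Theorem 1.3]{Y1} in which the negative spectrum is infinite. Put
\[
\Theta(L)=\frac{L^2}{2\pi^2(k+1)}\quad\text{if }\rho=0,\qquad
\Theta(L)=\frac{L\ln L}{\pi^2}\quad\text{if }\rho>0 .
\]

\begin{theorem}\label{T3}
Let $H_0$ and $V$ have kernels \eqref{h0} and \eqref{v}, where $k\notin\mathbb Z$ and $v_0\Gamma(-k)<0$. Then $N_-(\ep;V)\sim\Theta(L)$. Moreover:

$1^0$ If $r\le\rho$, then the set where $\sigma=\sigma_0+\sigma_v$ is negative is a bounded interval $(\beta,\lambda_*)$, and \eqref{main} holds with
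\[
\mathsf a=\frac1{\pi^2}\ln\frac{\lambda_*+\sqrt{\lambda_*^2-\gamma^2}}{\beta+\sqrt{\beta^2-\gamma^2}},\qquad\gamma=\min\{\alpha,\beta\}.
\]
If $\alpha<\beta$, then $\mathsf b=(k+1)/(4\pi^2)$. If $\alpha\ge\beta$, then $\mathsf b=0$, except that $\mathsf b=1/(4\pi^2)$ when $\alpha>\beta$, $q=1$ and $\sigma(\alpha+0)=0$.

$2^0$ If $r>\rho$, then $N_-(\ep;H)\sim\Theta(L)$.
\end{theorem}

Thus the asymptotic version $N_-(\ep;H_0+V)\sim N_-(\ep;V)$ of \eqref{Yaf} is true if and only if $r>\rho$. In that case we obtain only the leading term.

For example, take $h_0(t)=t^{-1}$ and $v(t)=2\sqrt{\pi t}\,e^{-t}$. Then $\sigma=1-(\lambda-1)_+^{-3/2}$, and the negative eigenvalues $-\mu_n$ of $H$ satisfy
\[
-\ln\mu_n=\frac{\pi^2}{\ln2}\,n-\frac{3}{8\ln 2}\ln^2n+O(\ln n\ln\ln n).
\]
For $V$ alone, $-\ln\mu_n\sim\pi\sqrt{3n}$.

For positive compact Hankel operators, leading terms of this exponential type go back to Widom \cite{W}. Power asymptotics for indefinite compact Hankel operators were obtained by Pushnitski and Yafaev \cite{PY}. In Theorem~\ref{T2} the operator is indefinite, and it may be unbounded and have continuous spectrum. To our knowledge even the first term of \eqref{main} is new in this setting. The second term is related to the logarithmic term of Landau and Widom \cite{LW} for a symbol with a jump. The square appears here because the jump of $\ln|\sigma|$ is itself logarithmic.

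\medskip
{\bf 1.4.}
Theorem 1.2 of \cite{Y1} states that the operator with kernel $t^{-q}$, $q>0$, $q\ne1$, has absolutely continuous spectrum $[0,\infty)$ of constant multiplicity. It is conjectured in \cite[\S3.4]{Y1} that this multiplicity is $1$. For general positive Hankel operators, simplicity of the nonzero spectrum is known if $M$ is finite or $\int\lambda^{-2}dM<\infty$; see \cite{PT2}. Neither condition holds here.

\begin{theorem}\label{T4}
For $q>0$, $q\ne1$, the Hankel operator with kernel $t^{-q}$ is unitarily equivalent to multiplication by the independent variable in $L^2(\R_+)$.
\end{theorem}

{\bf 1.5.}
Section~2 contains preliminaries. Theorem~\ref{T1} and its corollary are proved in Section~3, and Theorems~\ref{T2}, \ref{T3} and \ref{T4} in Sections 4, 5 and 6.

We write $\hat u$ for the unitary Fourier transform, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The letters $C$, $c$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

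\section{Quadratic forms and changes of variables}

{\bf 2.1.}
We normalize $\HH$ by $\|w\|^2=(2\pi)^{-1}\int|w(iy)|^2dy$, so that $\mathsf L$ is unitary. The space $\Y=\mathsf LC_0^\infty(\R_+)$ is an algebra of entire functions, invariant under $w\mapsto w^*$ and under multiplication by polynomials. The sigma-function of a distribution $h$ is the linear functional on $\Y$ given by $\langle\sigma,\mathsf Lf\rangle=\int hf\,dt$. The Hankel form then becomes
\[
\sigma[w_1,w_2]=\langle\sigma,w_1w_2^*\rangle,\qquad w_1,w_2\in\Y .
\]
Measures in $\MM$ act on $\Y$ by integration, and they are determined by this action. We use three known facts.

\smallskip
(A) The form $\int|w|^2dM$ is closed on the set of all $w\in\HH$ where it is finite, and $\Y$ is a core \cite[Theorem 3.10]{Y1}, \cite[Theorem 2.1]{PT1}. This form defines $H_0$.

(B) If $\sigma[w,w]\ge0$ for all $w\in\Y$, then $\sigma$ is a nonnegative measure in $\MM$. This is the Bernstein--Widder theorem for distributions \cite[Theorems 5.1 and 5.3]{Y2}.

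(C) Carleman's inequality: $\int_0^\infty|w|^2d\lambda\le\pi\|w\|^2$ for $w\in\HH$.
\smallskip

The \emph{negative index} of a form is the maximal dimension of a subspace on which it is negative definite. Restriction to a subspace of codimension $m$ lowers it by at most $m$. For a real function $\sigma$ on $\R_+$ that is bounded below, let $n(\ep;\sigma)$ be the negative index of
\[
\int_0^\infty\sigma|w|^2d\lambda+\ep\|w\|^2,\qquad w\in\HH .
\]
It does not increase when $\sigma$ increases. Multiplication by an inner function $g$ is isometric in $\HH$, and hence
\begin{equation}\label{inner}
n(\ep;|g|^2\sigma)\le n(\ep;\sigma).
\end{equation}
Since $B\HH$ has codimension $\deg B$, identity \eqref{Bform} and the variational principle give
\begin{equation}\label{red}
N_-(\ep;H)=n(\ep;|B|^2\sigma)+O(1).
\end{equation}

{\bf 2.2.}
Let $\mathcal H$ be the Hardy space of the strip $|\operatorname{Im}z|<\pi/2$, with the norm
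\[
\|u\|_{\mathcal H}^2=\frac1{2\pi}\sum_\pm\int_\R|u(x\pm i\pi/2)|^2dx=\frac1\pi\int_\R\cosh(\pi\xi)|\hat u(\xi)|^2d\xi .
\]

\begin{lemma}\label{strip}
Let $\sigma$ be bounded below and vanish on $(0,\gamma)$. Put
\[
\begin{aligned}
u(z)&=e^{z/2}w(e^z), & s(x)&=\sigma(e^x) &&\text{if }\gamma=0,\\
u(z)&=\sqrt\gamma\cosh(z/2)\,w(\gamma\cosh z),\quad & s(x)&=\tanh(|x|/2)\,\sigma(\gamma\cosh x) &&\text{if }\gamma>0 .
\end{aligned}
\]
Then $w\mapsto u$ maps $\HH$ unitarily onto $\mathcal H$ if $\gamma=0$, and onto the even functions in $\mathcal H$ if $\gamma>0$. In both cases $\int_0^\infty\sigma|w|^2d\lambda=\int_\R s|u|^2dx$.
\end{lemma}

\begin{proof}
The last identity is a change of variables. Unitarity for $\gamma=0$ is standard; see \cite[\S2.2]{Y1}.

Let $\gamma>0$. The function $\lambda=\gamma\cosh z$ maps the strip onto the half-plane, identifying $z$ with $-z$. It maps each boundary line bijectively onto $i\R$, and there $|d\lambda|=\gamma\cosh x\,dx=2\gamma|\cosh(z/2)|^2dx$. Hence $\|u\|_{\mathcal H}=\|w\|$ for rational $w\in\HH$, and then for all $w$ by density. Conversely, let $u$ be even with $\hat u\in C_0^\infty(\R)$. The corresponding function $w$ is analytic in the closed half-plane and is $O(|\lambda|^{-1/2}(\ln|\lambda|)^{-1})$ at infinity. So $w\in\HH$, and the range is dense among even functions.
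\end{proof}

\section{Total multiplicity of the negative spectrum}

{\bf 3.1.}
The following lemma is a version of Krein's theorem \cite{K}; see \cite{BCM} for sequences. We include a proof for distribution kernels. It uses Pontryagin's theorem in finite dimensions (see \cite{GLR}): an operator that is self-adjoint for a nondegenerate Hermitian form of negative index $\kappa$ has an invariant nonpositive subspace of dimension $\kappa$.

\begin{lemma}\label{Krein}
Let $\sigma$ be the sigma-function of a real distribution. The negative index $\kappa$ of $\sigma[w,w]$ on $\Y$ is the lowest degree of a polynomial $Q\ne0$ such that $Q^*Q\sigma$ is a nonnegative measure in $\MM$. If there is no such polynomial, then $\kappa=\infty$.
\end{lemma}

\begin{proof}
For $a\in\mathbb C$ we have $(\lambda-a)\Y=\{w\in\Y:w(a)=0\}$, so $Q\Y$ has codimension $\deg Q$ in $\Y$. Therefore $Q^*Q\sigma\ge0$ implies $\kappa\le\deg Q$.

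Conversely, let $\kappa<\infty$. Take a finite-dimensional subspace $\mathcal F\subset\Y$ and put $\mathcal G=\mathcal F+\lambda\mathcal F+\dots+\lambda^\kappa\mathcal F$. For all small $\eta>0$ the form
\[
[w_1,w_2]=\sigma[w_1,w_2]+\eta\int_0^1w_1\overline{w_2}\,d\lambda
\]
is nondegenerate on $\mathcal G$ and has negative index $\kappa'\le\kappa$ there. Define $X$ on $\mathcal G$ by $[Xw_1,w_2]=[\lambda w_1,w_2]$. This operator is self-adjoint, and $Xw=\lambda w$ whenever $w,\lambda w\in\mathcal G$.

Let $\mathcal G_-$ be an invariant nonpositive subspace of dimension $\kappa'$, and let $Q^*$ be the characteristic polynomial of $X|_{\mathcal G_-}$. For $w\in\mathcal F$ the vector $Qw=Q(X)w$ is orthogonal to $\mathcal G_-$. Hence $[Qw,Qw]\ge0$, since otherwise $\mathcal G_-+\mathbb CQw$ would be a nonpositive subspace of dimension $\kappa'+1$.

Normalize $Q$ and let $\eta\to0$ along a subsequence. We see that the polynomials $Q$ of degree at most $\kappa$ and norm one such that $\sigma[Qw,Qw]\ge0$ for $w\in\mathcal F$ form a nonempty compact set. These sets have the finite intersection property as $\mathcal F$ varies. So one $Q$ serves for all $w\in\Y$, and (B) applies to $Q^*Q\sigma$.
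\end{proof}

{\bf 3.2.}
\emph{Proof of Theorem~\ref{T1}.}
By (A), $N_-(H)$ is the negative index of $\sigma=\sigma_v+M$ on $\Y$. The class $\MM$ contains $M$ and is invariant under multiplication by polynomials. So $Q^*Q\sigma\in\MM$ if and only if $Q^*Q\sigma_v\in\MM$, and Lemma~\ref{Krein} gives the last assertion.

Suppose now that $P$ exists and that $Q^*Q\sigma_v\in\MM$. Replacing a zero of $Q$ by its conjugate does not change $Q^*Q$. We may therefore assume that all zeros of $P$ and $Q$ lie in the closed upper half-plane. The polynomials $R$ with $R\sigma_v\in\MM$ form an ideal. It contains the greatest common divisor of $P^*P$ and $Q^*Q$, which is $D^*D$ with $D=\gcd(P,Q)$. By the minimality of $P$ we get $Q=PR$ for some polynomial $R$. Then
\[
Q^*Q\sigma=|R|^2\big(\omega+|P|^2M\big).
\]
This measure is nonnegative exactly when $R$ vanishes on $\supp(\omega+|P|^2M)_-$. Now \eqref{count} follows from Lemma~\ref{Krein}. \qed

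\medskip
\emph{Proof of Corollary~\ref{C1}.}
If $N_-(V)<\infty$, then \eqref{count} with $M=0$ shows that $\omega_-$ consists of finitely many atoms. Hence
\begin{equation}\label{diff}
N_-(V)-N_-(H)=\#\{\beta:\ -|P(\beta)|^2M(\{\beta\})\le\omega(\{\beta\})<0\}.
\end{equation}
This proves $2^0$.

In case $3^0$, a measure in $\MM$ whose Laplace transform is an exponential polynomial is annihilated by a nonzero polynomial, so it has finite support. Thus $P^*P\sigma_v\in\MM$ means that $(P^*P)(-d/dt)v$ is a linear combination of real exponentials. If $\beta$ is real and $\deg v_\beta\ge1$, this forces $P(\beta)=0$, and $\beta$ is not counted in \eqref{diff}. If $\beta$ is real and $v_\beta$ is constant, then $P(\beta)\ne0$ by minimality, and $\omega(\{\beta\})=|P(\beta)|^2v_\beta$. This proves $3^0$, and also $1^0$ for integer $k$.

Let $k\notin\mathbb Z$. By \eqref{sig}, $(\lambda-\beta)^{2j}\sigma_v\in\MM$ if and only if $2j>k$. So $P=(\lambda-\beta)^{[k/2]+1}$, and $\omega$ is absolutely continuous and has the sign of $v_0\Gamma(-k)$. If this sign is positive, \eqref{count} equals $[k/2]+1$ for all $M$. If it is negative and \eqref{count} is finite, then $dM\ge|\sigma_v|d\lambda$ on $(\beta,\beta+1)$ outside a finite set. This is impossible because $M$ is locally finite. So \eqref{count} is infinite for all $M$. \qed

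\section{Asymptotics of negative eigenvalues}

Here we prove Theorem~\ref{T2}. We first reduce it to a problem for band-limited functions. We then absorb $|\sigma|$ into a weight and count eigenvalues by means of a trace.

\medskip
{\bf 4.1.}
The function $|B|^2\sigma$ satisfies conditions $1^0$ and $2^0$ of Assumption~\ref{A}, with a larger set $F$. It has the same coefficients \eqref{ab}, because a real zero of $B$ raises the exponents on both sides equally. By \eqref{red} it suffices to prove \eqref{main} for $n(\ep;\sigma)$ with $\sigma$ locally bounded.

Choose a compact interval $I\subset\R_+$ containing $F$, outside which $2^0$ holds, and put $g(\lambda)=e^{-C(\lambda+1/\lambda)}$. This is an inner function, and $g^2\sigma\le1\le g^{-2}\sigma$ on $(\gamma,\infty)\setminus I$. Let $\sigma^\pm=g^{\pm2}\sigma$ on $I$, and let $\sigma^\pm$ be the indicator function of $(\gamma,\infty)$ outside $I$. By monotonicity and \eqref{inner},
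\[
n(\ep;\sigma^+)\le n(\ep;g^2\sigma)\le n(\ep;\sigma)\le n(\ep;g^{-2}\sigma)\le n(\ep;\sigma^-).
\]
The functions $\sigma^\pm$ again have the coefficients \eqref{ab}. So we may assume that $\sigma$ is bounded and equals $1$ on $(\gamma,\infty)\setminus I$.

By Lemma~\ref{strip}, $n(\ep;\sigma)$ is now the negative index of
\begin{equation}\label{qe}
\int_\R s|u|^2dx+\frac\ep\pi\int_\R\cosh(\pi\xi)|\hat u|^2d\xi ,
\end{equation}
taken on even functions if $\gamma>0$. The function $s$ is bounded and is positive for large $|x|$. There are finitely many points $x_j$ between which $s$ keeps its sign, and $|s|\asymp1$ away from them. We have $|s|\asymp|x-x_j|^{p_j'}$ on the left of $x_j$ and $|s|\asymp|x-x_j|^{p_j''}$ on the right, with $p_j',p_j''\ge0$. If $\gamma>0$, all these data are symmetric under $x\mapsto-x$.

The set $J=\{s<0\}$ is, up to finitely many points, a finite union of bounded intervals. Let $\chi$ be its indicator function. With the sum taken over the sign changes of $s$, the pair
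\begin{equation}\label{abs}
\Big(\frac{|J|}{\pi^2},\ \frac1{4\pi^2}\sum(p_j^+-p_j^-)\Big)
\end{equation}
equals $(\mathsf a,\mathsf b)$ if $\gamma=0$ and $(2\mathsf a,2\mathsf b)$ if $\gamma>0$.

Let $PW_\Omega=\{u\in L^2(\R):\supp\hat u\subset[-\Omega,\Omega]\}$. Denote by $\nu(\Omega,\eta)$ the negative index of $\int(s+\eta)|u|^2dx$ on $PW_\Omega$, or on its even part if $\gamma>0$.

\begin{proposition}\label{PW}
There is $K>0$ such that, as $\Omega\to\infty$, uniformly in $|\eta|\le\Omega^{-K}$,
\[
\nu(\Omega,\eta)=\pi\mathsf a\,\Omega+\mathsf b\ln^2\Omega+O(\ln\Omega\,\ln\ln\Omega).
\]
\end{proposition}

Let us deduce Theorem~\ref{T2}. Put $\Omega_\pm=(L\pm(K+1)\ln L)/\pi$ and $\eta_\pm=\Omega_\pm^{-K}$. On $PW_{\Omega_-}$ the second term in \eqref{qe} is at most $\eta_-\int|u|^2$. Hence $n(\ep;\sigma)\ge\nu(\Omega_-,\eta_-)$.

For the opposite bound write $u=u_1+u_2$ with $u_1\in PW_{\Omega_+}$ and $u_2\perp PW_{\Omega_+}$. Since $s$ is bounded,
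\[
\int s|u|^2\ge\int(s-\eta_+)|u_1|^2-C\eta_+^{-1}\int|u_2|^2 .
\]
The second term in \eqref{qe} is at least $(2\pi)^{-1}L^{K+1}\int|u_2|^2$, which absorbs the last term for large $L$. So \eqref{qe} is at least $\int(s-\eta_+)|u_1|^2$, and $n(\ep;\sigma)\le\nu(\Omega_+,-\eta_+)$. By Proposition~\ref{PW}, both bounds have the form \eqref{main}.

\medskip
{\bf 4.2.}
To prove the proposition, we construct an analytic weight comparable to $|s|$. For $\Omega^{-1}\le\delta\le1/2$ put
\[
\ell_j(x)=\frac14\Big(p_j''+p_j'+(p_j''-p_j')\tanh\frac x\delta\Big)\ln\frac{x^2+\delta^2}{x^2+1},\qquad
\ell(x)=\sum_j\ell_j(x-x_j),
\]
and $W=e^{\ell}$. The function $\ell$ is nonpositive on $\R$, and it is even if $\gamma>0$. It is analytic in the strip $|y|\le\delta/2$, where
\begin{equation}\label{ell}
|\ell(x+iy)|\le C_0(1+x^2)^{-1}\ln\Omega .
\end{equation}
The constant $C_0$ depends on $s$ only. We now fix
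\[
K=C_0+1,\qquad\delta=(C_0+2)\,\Omega^{-1}\ln\Omega .
\]
Note that $\Omega^{-C_0}\le W\le1$ on $\R$.

Let $\Pi$ be the orthogonal projection in $L^2(\R)$ onto $W^{1/2}PW_\Omega$, and let $T=\chi\Pi\chi$. Point evaluations are uniformly bounded on $\Ran\Pi$ and $J$ is bounded, so $T$ is trace class. If $\gamma>0$, then $T$ commutes with the reflection $\mathcal J$, $(\mathcal Jf)(x)=f(-x)$. Put $T_\gamma=T$ if $\gamma=0$ and $T_\gamma=T(I+\mathcal J)/2$ if $\gamma>0$. Let $\mathcal N(\theta)$ be the number of eigenvalues of $T_\gamma$ larger than $\theta$.

\begin{lemma}\label{compare}
There is $\theta\in(0,1/2)$, independent of $\Omega$, such that for $|\eta|\le\Omega^{-K}$ and large $\Omega$
\[
\mathcal N(1-\theta)-C\ln\Omega\ln\ln\Omega\le\nu(\Omega,\eta)\le\mathcal N(\theta)+C\ln\Omega\ln\ln\Omega .
\]
\end{lemma}

\begin{proof}
Put $\delta_1=\delta\ln\ln\Omega$ and $U=\bigcup_j(x_j-\delta_1,x_j+\delta_1)$. For $|x|\ge\delta_1$ we have $|\tanh(x/\delta)-\operatorname{sgn}x|\le2(\ln\Omega)^{-2}$. Hence $\ell=\ln|s|+O(1)$ outside $U$. In other words, $c_1W\le|s|\le C_1W$ there, with constants independent of $\Omega$.

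Let $m=\lceil e^2\Omega\delta_1\rceil=O(\ln\Omega\ln\ln\Omega)$. Consider the functions $u\in PW_\Omega$ that vanish to order $m$ at every $x_j$. They form a subspace of codimension $O(m)$. Since $\sup|u^{(m)}|\le\Omega^{m+1/2}\|u\|_{L^2}$, Taylor's formula gives
\[
|u(x)|\le\frac{(\Omega\delta_1)^m}{m!}\,\Omega^{1/2}\|u\|_{L^2}\le e^{-m}\Omega^{1/2}\|u\|_{L^2},\qquad x\in U .
\]
Here $e^{-m}$ decays faster than any power of $\Omega$. Put $f=W^{1/2}u$. As $W\ge\Omega^{-C_0}$, we obtain, uniformly on this subspace,
\[
\int_U|u|^2+|\eta|\int_\R|u|^2=o(1)\|f\|^2 .
\]
Both $s$ and $W$ are uniformly bounded on $U$. Therefore, with $C_2=C_1+c_1$ and $\theta=c_1/(2C_2)$,
\[
C_2\big(\theta\|f\|^2-\|\chi f\|^2\big)\le\int(s+\eta)|u|^2\le C_2\big((1-\theta)\|f\|^2-\|\chi f\|^2\big).
\]
On the whole of $\Ran\Pi$ (on its even part if $\gamma>0$), the outer forms have negative indices $\mathcal N(\theta)$ and $\mathcal N(1-\theta)$. The restriction changes all three indices by $O(m)$.
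\end{proof}

{\bf 4.3.}
Next we approximate $\Pi$ by a sine kernel with a variable phase. Such kernels are familiar from de Branges spaces, and the factorization below is the usual Wiener--Hopf one; compare \cite{BW}. Put
\[
\tilde\ell(x)=\frac1\pi\,{\rm p.v.}\!\int_\R\frac{\ell(y)}{x-y}\,dy,\qquad\varphi(x)=\Omega x+\frac12\tilde\ell(x).
\]

\begin{lemma}\label{sine}
Let $S$ be the integral operator with kernel
\[
S(x,y)=\frac{\sin(\varphi(x)-\varphi(y))}{\pi(x-y)} .
\]
Then $\|\Pi-S\|_1\to0$ as $\Omega\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathbb P_\pm$ be the projections onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. The function $E=e^{(\ell+i\tilde\ell)/2}$ and its reciprocal are bounded and analytic in the upper half-plane, and $|E|^2=W\le1$ on $\R$. We have
\[
PW_\Omega=e^{-i\Omega x}H^2_+\cap e^{i\Omega x}H^2_-,\qquad W^{1/2}=Ee^{-i\tilde\ell/2}=\bar Ee^{i\tilde\ell/2}.
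\]
Hence $\Ran\Pi=e^{-i\varphi}H_+^2\cap e^{i\varphi}H_-^2=\Ker R_1\cap\Ker R_2$, where
\[
R_1=e^{-i\varphi}\mathbb P_-e^{i\varphi},\qquad R_2=e^{i\varphi}\mathbb P_+e^{-i\varphi}
\]
are orthogonal projections. Since $\mathbb P_+f=(f+i\tilde f)/2$, a direct computation gives $S=I-R_1-R_2$.

Let us show that $\|R_1R_2\|_1\to0$. Put $\psi=W^{-1}-1$, so that $e^{2i\varphi}=e^{2i\Omega x}(1+\psi)E^2$. Multiplication by $E^2$ and by $e^{2i\Omega x}$ preserves $H_+^2$. Therefore
\[
\|R_1R_2\|_1=\|\mathbb P_-e^{2i\varphi}\mathbb P_+\|_1\le\|\mathbb P_-e^{2i\Omega x}\psi\,\mathbb P_+\|_1 .
\]
In the Fourier representation the last operator has the kernel
\[
\frac1{2\pi}\int_\R e^{2i\Omega z}\psi(z)\,e^{izt}e^{izt'}dz,\qquad t,t'>0 .
\]
Shift the contour to $\operatorname{Im}z=\delta/2$. There $e^{izt}e^{izt'}$ is the kernel of a rank one operator of norm $\delta^{-1}\le\Omega$, and $|e^{2i\Omega z}|=\Omega^{-C_0-2}$. By \eqref{ell}, $|\psi(z)|\le C\Omega^{C_0}(1+x^2)^{-1}\ln\Omega$. Thus $\|R_1R_2\|_1\le C\Omega^{-1}\ln\Omega$.

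The self-adjoint operator $S$ is the identity on $\Ran\Pi$. The sums $f_1+f_2$ with $f_i\in\Ran R_i$ are dense in $\Ker\Pi$, and $S(f_1+f_2)=-R_2f_1-R_1f_2$. If $\|R_1R_2\|\le1/4$, then $\|f_1\|+\|f_2\|\le2\|f_1+f_2\|$, and so $\|S|_{\Ker\Pi}\|\le1/2$. On $\Ker\Pi$ we can thus write $S=(I-S)^{-1}(S-S^2)$. Since $S^2-S=R_1R_2+R_2R_1$, it follows that $\|S-\Pi\|_1\le4\|R_1R_2\|_1$.
\end{proof}

{\bf 4.4.}
It remains to compute $\mathcal N(\theta)$. We follow Landau's method \cite{La} of comparing the traces of $T$ and $T^2$.

\begin{lemma}\label{trace}
For every fixed $\theta\in(0,1)$,
\[
\mathcal N(\theta)=\pi\mathsf a\,\Omega+\mathsf b\ln^2\delta+O(\ln\Omega).
\]
\end{lemma}

\begin{proof}
By \eqref{ell}, $|\hat\ell(\xi)|\le Ce^{-\delta|\xi|/2}\ln\Omega$. Hence $|\varphi'|\le\Omega+C\delta^{-2}\ln\Omega\le C\Omega^2$, and
\begin{equation}\label{Sb}
|S(x,y)|\le C\min\{\Omega^2,|x-y|^{-1}\}.
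\end{equation}
Lemma~\ref{sine} and \eqref{Sb} yield
\[
\Tr(T-T^2)=\|(1-\chi)\Pi\chi\|_2^2\le2\int_J\int_{\R\setminus J}S(x,y)^2dx\,dy+o(1)=O(\ln\Omega).
\]
The eigenvalues $t$ of $T_\gamma$ lie in $[0,1]$. We have $1-t\le t(1-t)/\theta$ if $t>\theta$, and $t\le t(1-t)/(1-\theta)$ if $t\le\theta$. Since $\Tr(T_\gamma-T_\gamma^2)\le\Tr(T-T^2)$, we get
\begin{equation}\label{NT}
\mathcal N(\theta)=\Tr T_\gamma+O(\ln\Omega).
\end{equation}

By Lemma~\ref{sine} the operator $\chi S\chi$ is trace class, and its kernel is continuous on $J\times J$. Therefore
\begin{equation}\label{TrT}
\Tr T=\frac1\pi\int_J\varphi'dx+o(1)=\frac{\Omega|J|}\pi+\frac1{2\pi}\sum\pm\tilde\ell(x_j)+o(1).
\end{equation}
The sum is over the sign changes of $s$, with the sign $+$ at right endpoints of $J$ and $-$ at left endpoints.

Let us compute $\tilde\ell(x_j)$. For $i\ne j$, the term $\ell_i(x-x_i)$ is bounded in $L^1(\R)$ and has a bounded derivative near $x_j$, uniformly in $\delta$. So it contributes $O(1)$. The even part of $\ell_j$ contributes zero. The odd part gives
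\[
-\frac{p_j''-p_j'}{2\pi}\int_0^\infty\tanh\frac y\delta\,\ln\frac{y^2+\delta^2}{y^2+1}\,\frac{dy}y
=\frac{p_j''-p_j'}{2\pi}\ln^2\delta+O(|\ln\delta|),
\]
because the integral differs from $\int_\delta^12y^{-1}\ln y\,dy=-\ln^2\delta$ by $O(|\ln\delta|)$. At either kind of endpoint, $\pm(p_j''-p_j')=p_j^+-p_j^-$. Thus
\[
\Tr T=\frac{\Omega|J|}\pi+\frac{\ln^2\delta}{4\pi^2}\sum(p_j^+-p_j^-)+O(\ln\Omega).
\]
If $\gamma>0$, then \eqref{Sb} gives $\Tr T\mathcal J=\int_JS(x,-x)dx+o(1)=O(\ln\Omega)$, so that $\Tr T_\gamma=\frac12\Tr T+O(\ln\Omega)$. In both cases the result follows from \eqref{NT} and \eqref{abs}.
\end{proof}

Since $\ln^2\delta=\ln^2\Omega+O(\ln\Omega\ln\ln\Omega)$, Lemmas~\ref{compare} and \ref{trace} imply Proposition~\ref{PW}. This completes the proof of Theorem~\ref{T2}.

\section{Quasi-Carleman perturbations}

{\bf 5.1.}
We turn to Theorem~\ref{T3}. Take $B(\lambda)=(\lambda-\beta)^j(\lambda+\beta)^{-j}$ with $2j>k+1$. On $(\lambda-\beta)^j\Y$ the form of $V$ equals $\int|w|^2\sigma_vd\lambda$, and no regularization is needed. This set is dense in $B\HH$. Both forms are continuous on $B\HH$, the second one by (C), because $|B|^2\sigma_v$ is bounded. Hence \eqref{Bform} and \eqref{red} hold for $H$ with $\sigma=\sigma_0+\sigma_v$, and for $V$ with $\sigma=\sigma_v$.

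Let $r\le\rho$. For $\lambda>\max\{\alpha,\beta\}$ the ratio $\sigma_0/|\sigma_v|$ has the logarithmic derivative
\[
\frac{q-1}{\lambda-\alpha}+\frac{k+1}{\lambda-\beta}+\rho-r>0 .
\]
Indeed, $q<1$ is possible only for $\alpha=0$, and then the second term dominates the first. The ratio tends to infinity as $\lambda\to\infty$. It tends to zero at the left endpoint, unless $\alpha>\beta$ and $q=1$. So $\sigma$ is negative exactly on a bounded interval $(\beta,\lambda_*)$, and Assumption~\ref{A} holds with $\gamma=\min\{\alpha,\beta\}$.

The point $\lambda_*$ is a simple zero and does not contribute to $\mathsf b$, unless $\lambda_*=\alpha>\beta$ and $q=1$. In that case $p^-=0$, while $p^+=0$ if $\sigma(\alpha+0)>0$ and $p^+=1$ if $\sigma(\alpha+0)=0$. The point $\beta$ enters \eqref{ab} only if $\alpha<\beta$, and then $p^+=0$ and $p^-=-k-1$. So part $1^0$ follows from Theorem~\ref{T2}.

\medskip
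{\bf 5.2.}
For the remaining assertions we need a sign-definite result of the type considered by Widom \cite{W}. We claim no novelty for it and give a proof for completeness. For $R>0$ let $\tau_R(\lambda)=\lambda^{-k-1}e^{-\rho\lambda}$ for $\lambda>R$, and $\tau_R(\lambda)=0$ otherwise.

\begin{lemma}\label{pos}
For every $R>0$ we have $n(\ep;-\tau_R)\sim\Theta(L)$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Put $x_0=\ln R$ and $s(x)=\tau_R(e^x)$ for $x>x_0$. Continue $s$ to the left by its limit at $x_0$. An elementary calculation shows that
\[
\Psi(L):=\pi^{-2}\int_{x_0}^\infty(L+\ln s(x))_+dx\sim\Theta(L).
\]
We also use the function $G(y)=\ln\coth(|y|/2)$, for which $\int_\R G=\pi^2/2$.

\emph{Upper bound.} Fix $\theta\in(0,1)$ and choose $Y>1$ with $\int_{1/Y}^YG\ge\theta\pi^2/4$. Define $X=O(L)$ by $s(X)=\ep$, and put
\[
\varrho(x)=Y+(\theta\pi^2)^{-1}(L+\ln s(x-Y))_+ .
\]
Set $y_1=x_0-Y$ and $y_{i+1}=y_i+1/\varrho(y_i)$, stopping at the first point beyond $X+Y$. Since $\varrho$ is nonincreasing and $\varrho>1$, the number of points is at most
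\[
1+\int_{x_0-Y}^{X+Y+1}\varrho(x-1)dx=\theta^{-1}\Psi(L)+O(L).
\]
Let $b$ be the Blaschke product with zeros $e^{y_i}$. For $x\in[x_0,X]$, the gaps between the points $y_i$ that meet $(x-Y,x+Y)$ are at most $1/\varrho(x+Y)$. Hence
\[
-\ln|b(e^x)|^2=2\sum_iG(x-y_i)\ge4\varrho(x+Y)\int_{1/Y}^YG\ge L+\ln s(x).
\]
So $|b|^2\tau_R\le\ep$ on $\R_+$, and (C) gives $n(\pi\ep;-\tau_R)\le\deg b$. Letting $\theta\to1$, we obtain $\limsup n(\ep;-\tau_R)/\Theta(L)\le1$.

\emph{Lower bound.} The reproducing kernel of $\HH$ is $(\lambda+\bar\mu)^{-1}$. Therefore $N(L):=n(e^{-L};-\tau_R)$ counts the eigenvalues larger than $\ep$ of the positive trace class operator $\mathsf K$ in $L^2(x_0,\infty)$ with kernel $\sqrt{s(x)s(y)}/(2\cosh\frac{x-y}2)$. Keep only the term of order $m=[\Psi(L)]$ in the Fredholm series. Cauchy's determinant formula gives
\[
\det(I+\mathsf K/\ep)\ge\frac1{m!}\int_{(x_0,\infty)^m}\prod_i\frac{s(y_i)}{2\ep}\prod_{i<j}e^{-2G(y_i-y_j)}\,dy .
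\]
Now let $\varrho=m(\pi^2\Psi(L))^{-1}(L+\ln s)_+$ on $(x_0,\infty)$. Apply Jensen's inequality with the probability density $\prod_i(\varrho(y_i)/m)$, and use $m!\le m^m$ and Young's inequality:
\[
\ln\det(I+\mathsf K/\ep)\ge\int\varrho\ln\frac s{2\ep\varrho}-\iint G(x-y)\varrho(x)\varrho(y)
\ge\int\varrho\,(L+\ln s)-\frac{\pi^2}2\int\varrho^2-m\ln(CL).
\]
The right-hand side is asymptotic to $(2\pi^2)^{-1}\int_{x_0}^\infty(L+\ln s)_+^2dx\sim\int_1^L\Theta(l)dl$. On the other hand, by the upper bound,
\[
\ln\det(I+\mathsf K/\ep)=\int_\R\frac{N(l)\,dl}{1+e^{l-L}}\le\int_1^LN(l)dl+O(\Theta(L)).
\]
Using the upper bound again on $(1,\theta L)$, and the monotonicity of $N$, we find
\[
(1-\theta)L\,N(L)\ge\int_{\theta L}^LN(l)dl\ge\int_{\theta L}^L\Theta(l)dl-o(L\Theta(L)).
\]
Thus $\liminf N(L)/\Theta(L)\ge\theta^2$ for every $\theta<1$.
\end{proof}

{\bf 5.3.}
Let either $\sigma=\sigma_v$, or $\sigma=\sigma_0+\sigma_v$ with $r>\rho$. Put $\sigma_B=|B|^2\sigma$. Then $\sigma_B\ge-C\tau_\beta$. Moreover, for some $R$ we have $\sigma_B\le C/\lambda$ on $(0,R)$ and $\sigma_B\le-c\tau_R$ on $(R,\infty)$.

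Fix $\kappa\in(0,1)$ and take the inner function $g(\lambda)=e^{-RL/\lambda}$. For small $\ep$,
\[
g^2\sigma_B\le\ep-c\,\ep^{\kappa}\tau_{2R/\kappa}\quad\text{on }\R_+ .
\]
Together with \eqref{inner} and (C), these inequalities give
\[
n(C\ep^{1-\kappa};-\tau_{2R/\kappa})\le n(\ep;\sigma_B)\le n(c\,\ep;-\tau_\beta).
\]
Apply Lemma~\ref{pos} and let $\kappa\to0$. We get $n(\ep;\sigma_B)\sim\Theta(L)$. In view of \eqref{red}, this finishes the proof of Theorem~\ref{T3}.

\section{Homogeneous kernels}

Here we prove Theorem~\ref{T4}. Let $h(t)=t^{-q}$ and $(\mathsf D_\tau f)(t)=e^{\tau/2}f(e^\tau t)$. By \cite[Theorem 1.1 and Lemma 3.14]{Y1}, the operator $H$ is positive, has trivial kernel, and satisfies $\mathsf D_\tau^*H\mathsf D_\tau=e^{(q-1)\tau}H$. Hence
\[
\mathsf D_\tau^*H^{iy}\mathsf D_\tau=e^{i(q-1)\tau y}H^{iy},\qquad\tau,y\in\R .
\]
Since $q\ne1$, these are the Weyl relations. If the two groups act irreducibly, the Stone--von Neumann theorem shows that $\ln H$ is unitarily equivalent to multiplication by $x$ in $L^2(\R)$. So it suffices to prove irreducibility.

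Use Lemma~\ref{strip} with $\gamma=0$. The operators $\mathsf D_\tau$ become translations in $\mathcal H$. By (A), the form domain of $H$ becomes
\[
\mathcal D=\Big\{u\in\mathcal H:\ \int_\R e^{(q-1)x}|u(x)|^2dx<\infty\Big\}.
\]
Consider an orthogonal projection commuting with both groups. It commutes with translations, so it multiplies $\hat u$ by the indicator function of a measurable set $Z\subset\R$. It commutes with $H$, so it preserves $\mathcal D$.

Let $u_1\in\mathcal D$ be the image of $u(x)=e^{-x^2}$. Both $u_1$ and $e^{(q-1)x/2}u_1$ belong to $L^2(\R)$. Hence $\hat u_1$ is the boundary value of a function in the Hardy space of the strip between the lines $\operatorname{Im}\xi=0$ and $\operatorname{Im}\xi=(q-1)/2$. By the boundary uniqueness theorem, $\hat u_1$ is either zero or nonzero almost everywhere. Since $\hat u>0$, either $Z$ or its complement has measure zero. The projection is therefore $0$ or $I$, which proves Theorem~\ref{T4}.

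\end{document}
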